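\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pm}{\mathring{\mathcal{P}}_m}
\newcommand{\Mm}{\mathcal{M}_m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large\bf A duality proof of the almost sharp Sobolev trace inequalities\\ under moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three families of Sobolev trace inequalities under moment constraints found by Chen, Wei and Wu, and of the optimality of their leading constants. Orders two and four are treated together, for moments of every order. The one deep ingredient is Beckner's unconstrained inequality on the sphere. We apply its dual form on finitely many separated sets, and bound the interaction of these sets with the Poisson kernel. The proof needs no concentration-compactness principle, no boundary regularity theory and no correction of test functions.
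\end{abstract}

\tableofcontents

\section{Introduction}

The constant in a critical Sobolev inequality on the sphere drops when the critical density has vanishing moments. Chen--Wei--Wu \cite{CWW} found the size of this drop for the trace inequalities of orders two and four in the unit ball. Our aim is to prove their three inequalities, and the optimality of the three constants, by one short argument on the boundary sphere.

Let us first recall the theory without constraints. For $n\geqslant3$, the sharp trace inequality of order two in $\Bn$ is due to Escobar \cite{Escobar} and Beckner \cite{Beckner}. The ones of order four are due to Ache--Chang \cite{Ache-Chang}. Behind all of them are Beckner's inequalities on the boundary, which we state in the cases we need.

Throughout, $n\geqslant 3$, $d=n-1$ and $\Sp=\Sp^{n-1}$. Let $\mu$ be the standard measure on $\Sp$, $\omega=\mu(\Sp)$ and $\sigma=\mu/\omega$. The norms $\|\cdot\|_s$, the pairing $\ip{\cdot}{\cdot}$ and the mean $\bar f$ refer to $\sigma$. We write $\Pi_k$ for the projection onto spherical harmonics of degree $k$. Fix $\ell\in\{1,3\}$ with $\ell\leqslant d$; the value $\ell=1$ corresponds to order two and $\ell=3$ to order four. Put
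\[
\gamma=\frac{d-\ell}{2},\qquad \Lambda(k)=\prod_{i=0}^{\ell-1}(k+\gamma+i),\qquad
P=\sum_{k\geqslant0}\Lambda(k)\Pi_k,\qquad E(f)=\sum_{k\geqslant0}\Lambda(k)\|\Pi_kf\|_2^2 .
\]
When $\ell<d$, we also put
\[
q=\frac{2d}{d-\ell},\qquad \theta=\frac2q,\qquad \kappa=\Lambda(0).
\]
For $0\leqslant t<1$ and $\xi\in\Sp$, the function
\[
J_{t,\xi}(x)=\left(\frac{1-t^2}{|x-t\xi|^2}\right)^{d}
\]
is the Jacobian of a conformal diffeomorphism of $\Sp$, so that $\int J_{t,\xi}\ud\sigma=1$.

\begin{theorem}[Beckner \cite{Beckner}]\label{thm:Beckner}
Let $f\in H^{\ell/2}(\Sp)$.
\begin{enumerate}
\item[(i)] If $\ell<d$, then $\kappa\|f\|_q^2\leqslant E(f)$, with equality for $f=J_{t,\xi}^{1/q}$.
\item[(ii)] If $\ell=d=3$, then $\log\int e^{3(f-\bar f)}\ud\sigma\leqslant\frac34E(f)$, with equality for $f=\frac13\log J_{t,\xi}$.
\end{enumerate}
\end{theorem}

Part (i) is dual to Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}.

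Aubin \cite{Aubin} discovered that vanishing first moments improve such inequalities. Higher moments were studied by Widom \cite{Widom} on the circle, and then by Chang--Hang \cite{Chang-Hang}, Hang \cite{Hang} and Hang--Wang \cite{Hang-Wang} on spheres. For $m\in\N$, let $\Pm$ be the space of polynomials on $\R^n$ of degree at most $m$ with mean zero on $\Sp$. Let $\Mm$ be the set of all Borel probability measures $\nu$ on $\Sp$ with $\int p\ud\nu=0$ for every $p\in\Pm$. Following \cite{Hang-Wang} and \cite{Chang-Hang}, define
\begin{align*}
\Theta(m,\theta,n-1)&=\inf\Big\{\sum_i\nu_i^\theta;\ \sum_i\nu_i\delta_{x_i}\in\Mm\text{ is countably supported}\Big\},\\
N_m(\Sp^{n-1})&=\min\big\{\sharp\operatorname{supp}\nu;\ \nu\in\Mm\big\}.
\end{align*}
We say that $F\in L^1(\Sp)$ has \emph{vanishing moments} if $\int pF\ud\mu=0$ for all $p\in\Pm$. In the statements below, $f$ is the trace of $u$, and all constants are independent of $u$.

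We start with order two, which is \cite[Theorem 6 and Proposition 1]{CWW}.

\begin{theorem}\label{thm:two}
Let $n\geqslant3$, $m\in\N$, $\ve>0$ and $q=\frac{2(n-1)}{n-2}$.
\begin{enumerate}
\item[(i)] If $2<s<q$, there is $C_\ve$ such that every $u\in H^1(\Bn)$ satisfies
\[
\Big(\int_{\Sp}|f|^s\ud\mu\Big)^{2/s}\leqslant\ve\int_{\Bn}|\nabla u|^2\ud x+C_\ve\int_\Sp f^2\ud\mu .
\]
\item[(ii)] There is $C_\ve$ such that, if $u\in H^1(\Bn)$ and $|f|^q$ has vanishing moments, then
\[
\Big(\int_{\Sp}|f|^q\ud\mu\Big)^{2/q}\leqslant\Big(\frac{c(n)}{\Theta(m,\frac{n-2}{n-1},n-1)}+\ve\Big)\int_{\Bn}|\nabla u|^2\ud x+C_\ve\int_\Sp f^2\ud\mu,
\]
where $c(n)=\frac{2}{n-2}\,\omega^{-1/(n-1)}$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:two}
Suppose $a,b\in\R$ and
\[
\Big(\int_{\Sp}|f|^q\ud\mu\Big)^{2/q}\leqslant a\int_{\Bn}|\nabla u|^2\ud x+b\int_\Sp f^2\ud\mu
\]
for all $u\in C^\infty(\overline{\Bn})$ as in Theorem \ref{thm:two}(ii). Then $a\geqslant c(n)/\Theta(m,\frac{n-2}{n-1},n-1)$.
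\end{proposition}

Next comes order four in dimensions $n\geqslant5$, which is \cite[Theorem 7 and Proposition 2]{CWW}. The inequality is stated there with an additional nonnegative term $C_\ve\int_\Sp|\nabla f|^2\ud\mu$ on the right.

\begin{theorem}\label{thm:four}
Let $n\geqslant5$, $m\in\N$, $\ve>0$ and $q=\frac{2(n-1)}{n-4}$. There is $C_\ve$ such that, if $u\in H^2(\Bn)$, $\partial_ru=-\frac{n-4}{2}f$ on $\Sp$ and $|f|^q$ has vanishing moments, then
\[
\Big(\int_{\Sp}|f|^q\ud\mu\Big)^{2/q}\leqslant\Big(\frac{\alpha(n)}{\Theta(m,\frac{n-4}{n-1},n-1)}+\ve\Big)\int_{\Bn}(\Delta u)^2\ud x+C_\ve\int_\Sp f^2\ud\mu,
\]
where $\alpha(n)=\frac{4}{n(n-2)(n-4)}\,\omega^{-3/(n-1)}$.
\end{theorem}

\begin{proposition}\label{prop:four}
Suppose $a,b\in\R$ and
\[
\Big(\int_{\Sp}|f|^q\ud\mu\Big)^{2/q}\leqslant a\int_{\Bn}(\Delta u)^2\ud x+b\int_\Sp\Big(|\nabla f|^2+\frac{n(n-4)}2f^2\Big)\ud\mu
\]
for all $u\in C^\infty(\overline{\Bn})$ as in Theorem \ref{thm:four}. Then $a\geqslant\alpha(n)/\Theta(m,\frac{n-4}{n-1},n-1)$.
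\end{proposition}

Finally, the result in dimension four is \cite[Theorem 8 and Proposition 3]{CWW}. There the leading coefficient carries an extra $\ve$, which our argument does not need.

\begin{theorem}\label{thm:dim4}
Let $n=4$ and $m\in\N$. There is $C$ such that, if $u\in H^2(\mathbb{B}^4)$, $\partial_ru=0$ on $\Sp^3$ and $e^{3f}$ has vanishing moments, then
\[
\log\Big(\frac1{2\pi^2}\int_{\Sp^3}e^{3(f-\bar f)}\ud\mu\Big)\leqslant\frac{3}{16\pi^2N_m(\Sp^3)}\Big[\int_{\mathbb{B}^4}(\Delta u)^2\ud x+2\int_{\Sp^3}|\nabla f|^2\ud\mu\Big]+C .
\]
\end{theorem}

\begin{proposition}\label{prop:dim4}
Suppose $a,b\in\R$ and
\[
\log\Big(\frac1{2\pi^2}\int_{\Sp^3}e^{3(f-\bar f)}\ud\mu\Big)\leqslant a\Big[\int_{\mathbb{B}^4}(\Delta u)^2\ud x+2\int_{\Sp^3}|\nabla f|^2\ud\mu\Big]+b
\]
for all $u\in C^\infty(\overline{\mathbb{B}^4})$ as in Theorem \ref{thm:dim4}. Then $a\geqslant3/(16\pi^2N_m(\Sp^3))$.
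\end{proposition}

Let us compare with the existing proofs. In \cite{CWW}, each family has its own concentration-compactness principle. Dimension four also calls on a Moser--Trudinger inequality for $P$ and on biharmonic regularity theory. The test functions are built inside the ball, corrected to meet the constraints, and then expanded at length.

Two recent works come closest to ours. For order two and $m\leqslant3$, Li \cite{Li} obtains the inequality from the trace concentration-compactness theorem, and goes on to remove $\ve$. We do not attempt that refinement. Zhou--Zou \cite[Theorem 1.4]{Zhou-Zou} prove a constrained Moser--Trudinger--Onofri inequality without $\ve$, for the energy $\|(-\Delta)^{d/4}f\|_2^2$. On $\Sp^3$ this energy is at most $E(f)$, so Theorem \ref{thm:dim4} also follows from their result and Lemma \ref{lem:extension} below. Their proof combines a mass separation lemma, a penalized Onofri inequality and an orthogonal decomposition adapted to the separated sets. For Theorem \ref{thm:dim4}, the few lines of Lemma \ref{lem:local-log} take the place of the last two ingredients.

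Our proof has three steps. \emph{Step 1}: Bessel's inequality moves the problem to the sphere, after which no boundary condition appears. \emph{Step 2}: the dual Beckner inequalities on separated sets can be added up, because the Green kernel of $P$ is bounded off the diagonal, and small there after the shift $\Lambda(k)\to\Lambda(k+\lambda)$. A covering argument then brings in $\Theta$ and $N_m$. \emph{Step 3}: zonal densities placed at the nodes of a cubature formula satisfy the constraints exactly, and their energy can be read off from the equation of a bubble.

Several of these ideas have earlier sources. The energy identity in Step 1 is from \cite{Ache-Chang}; see also \cite{NNP}. That spreading of mass improves the constant is the principle of Aubin \cite{Aubin} and Chen--Li \cite{Chen-Li}. Lemma \ref{lem:separation}(ii) is a mass separation lemma of the kind used in \cite{Zhou-Zou}, where a Green representation also enters the proof of a Chen--Li type estimate. The duality behind Lemma \ref{lem:local-log} is that of \cite{Beckner,Carlen-Loss}, and it was used for systems of densities by Shafrir--Wolansky \cite{Shafrir-Wolansky}. The Funk--Hecke formula was applied to disjointly supported test functions of equal weight in \cite[Section 2]{Li}. What we add is the common duality proof of Lemmas \ref{lem:local} and \ref{lem:local-log}, and the short energy computations in Sections \ref{sec:sharp} and \ref{sec:sharp4}.

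Section \ref{sec:prelim} transfers the energies and the constraints to the sphere. Section \ref{sec:power} proves Theorems \ref{thm:two} and \ref{thm:four} together with Propositions \ref{prop:two} and \ref{prop:four}. Section \ref{sec:log} treats dimension four.

\section{Spherical interpretations of energies and constraints}\label{sec:prelim}

\subsection{Energies and bubbles}

If $\ell=1$, an \emph{admissible extension} of $f$ is any $u\in H^1(\Bn)$ with trace $f$, and we set
\[
I(u)=\frac1\omega\int_{\Bn}|\nabla u|^2\ud x,\qquad D(f)=\sum_kk\,\|\Pi_kf\|_2^2 .
\]
If $\ell=3$, it is any $u\in H^2(\Bn)$ with $u=f$ and $\partial_ru=-\gamma f$ on $\Sp$, and we set
\[
I(u)=\frac1{2\omega}\int_{\Bn}(\Delta u)^2\ud x,\qquad D(f)=\sum_k(k+\gamma)^2(k+\gamma+2)\|\Pi_kf\|_2^2 .
\]
For $\ell=3$ we have $(k+\gamma)(k+\gamma+2)=k(k+n-2)+\gamma(\gamma+2)$. Hence
\begin{equation}\label{eq:ED}
E(f)-D(f)=\begin{cases}\gamma\|f\|_2^2,&\ell=1,\\ \|\nabla f\|_2^2+\gamma(\gamma+2)\|f\|_2^2,&\ell=3.\end{cases}
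\end{equation}

\begin{lemma}\label{lem:extension}
Every admissible extension $u$ of $f$ satisfies $I(u)\geqslant D(f)$. If $f$ is smooth, equality holds for some admissible extension $u\in C^\infty(\overline{\Bn})$.
\end{lemma}

\begin{proof}
Let $h_k(rx)=r^k\Pi_kf(x)$ and $a_k=\|\Pi_kf\|_2^2$. The harmonic polynomials $h_k$ are mutually orthogonal in $L^2(\Bn)$, and so are their gradients. Moreover,
\[
\int_{\Bn}|\nabla h_k|^2\ud x=\omega ka_k,\qquad \int_{\Bn}h_k^2\ud x=\frac{\omega a_k}{2k+n}.
\]
Green's formula gives
\[
\int_{\Bn}\nabla u\cdot\nabla h_k\ud x=\omega ka_k\quad(\ell=1),\qquad
\int_{\Bn}h_k\Delta u\ud x=-\omega(k+\gamma)a_k\quad(\ell=3).
\]
Since $2k+n=2(k+\gamma+2)$ when $\ell=3$, the inequality $I(u)\geqslant D(f)$ is Bessel's inequality for $\nabla u$, respectively $\Delta u$.

For smooth $f$, take $u=\sum_kh_k$, respectively $u=\sum_k\big(1+\frac{k+\gamma}2(1-r^2)\big)h_k$. The series converges in $C^\infty(\overline{\Bn})$ to an admissible extension. Equality holds in Bessel's inequality, in the second case because $\Delta(r^2h_k)=(4k+2n)h_k$.
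\end{proof}

The extremals in Theorem \ref{thm:Beckner} satisfy their Euler--Lagrange equations. With $J=J_{t,\xi}$, these read
\begin{equation}\label{eq:bubble}
PJ^{1/q}=\kappa J^{(q-1)/q}\quad(\ell<d),\qquad\qquad P\log J=6(J-1)\quad(\ell=d=3).
\end{equation}

\subsection{The Green operator on separated sets}

For $\lambda\geqslant0$, define
\[
E_\lambda(f)=\sum_{k\geqslant0}\Lambda(k+\lambda)\|\Pi_kf\|_2^2\geqslant E(f),\qquad
G_\lambda=c_\lambda\Pi_0+\sum_{k\geqslant1}\frac{\Pi_k}{\Lambda(k+\lambda)} .
\]
Here $c_\lambda=1/\Lambda(\lambda)$, except that $c_\lambda=0$ when $\gamma=\lambda=0$. For $g\in L^2$ and $f\in H^{\ell/2}$, the definitions and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
E_\lambda(G_\lambda g)=\ip{g}{G_\lambda g},\qquad \ip fg^2\leqslant E_\lambda(f)\ip{g}{G_\lambda g},
\end{equation}
provided that $\bar f=0$ in the exceptional case.

A \emph{separated family} is a finite collection $Q_1,\dots,Q_N$ of nonempty open subsets of $\Sp$ with pairwise disjoint closures.

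\begin{lemma}\label{lem:Green}
For each separated family there are finite numbers $\eta(\lambda)$, $\lambda\geqslant0$, with $\eta(\lambda)\to0$ as $\lambda\to\infty$, such that
\[
|\ip{g}{G_\lambda h}|\leqslant\eta(\lambda)\|g\|_1\|h\|_1
\]
whenever $g,h\in L^2$ vanish outside two different members of the family.
\end{lemma}

\begin{proof}
The operator $\sum_kt^k\Pi_k$ is given by the Poisson kernel $K_t(x,y)=(1-t^2)|x-ty|^{-n}$. For $k\geqslant1$, the Beta integral gives
\[
\frac1{\Lambda(k+\lambda)}=\frac1{(\ell-1)!}\int_0^1t^{k+\gamma+\lambda-1}(1-t)^{\ell-1}\ud t .
\]
Multiply by $\ip g{\Pi_kh}$, which is absolutely summable in $k$, and sum:
\[
\ip g{G_\lambda h}=c_\lambda\bar g\bar h+\int_0^1\frac{t^{\gamma+\lambda-1}(1-t)^{\ell-1}}{(\ell-1)!}\iint\big(K_t(x,y)-1\big)g(x)h(y)\ud\sigma(x)\ud\sigma(y)\ud t .
\]
On the compact set where $0\leqslant t\leqslant1$, $x\in\overline{Q_i}$ and $y\in\overline{Q_j}$ with $i\neq j$, we have $x\neq ty$. So $K$ is smooth there, and $K_0=1$ gives $|K_t-1|\leqslant Ct$. We may thus take $\eta(\lambda)=c_\lambda+C/(\gamma+\lambda+1)$.
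\end{proof}

\subsection{Measures with vanishing moments}

We abbreviate $\Theta=\Theta(m,\theta,n-1)$, where $0<\theta<1$, and $N_m=N_m(\Sp^{n-1})$.

Both numbers are finite, and \emph{$\Theta$ is the infimum over finitely supported measures}; compare Putterman \cite[Section 3]{Putterman}. Indeed, by Carath\'eodory's theorem, any finite positive measure on $\Sp$ has the same mass and the same integrals against $\Pm$ as a positive measure with at most $L=\dim\Pm+1$ atoms. Applied to $\sigma$, this gives finiteness. Applied to the tail $\sum_{i>M}\nu_i\delta_{x_i}$ of a countably supported member of $\Mm$, it replaces $\sum_{i>M}\nu_i^\theta$ by at most $L(\sum_{i>M}\nu_i)^\theta$, which tends to zero as $M\to\infty$.

\begin{lemma}\label{lem:separation}
\begin{enumerate}
\item[(i)] Let $0<\Theta'<\Theta$. There is a finite list of separated families such that every $\nu\in\Mm$ satisfies $\sum_j\nu(Q_j)^\theta>\Theta'$ for some family in the list.
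\item[(ii)] There are $c>0$ and a finite list of separated families, each with $N_m$ members, such that every $\nu\in\Mm$ satisfies $\min_j\nu(Q_j)>c$ for some family in the list.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Mm$ is weak-$*$ compact, and $\nu\mapsto\nu(Q)$ is lower semicontinuous for open $Q$. So each strict inequality defines an open set of measures. It is therefore enough to find a family, and in (ii) a constant $c$, for a single $\nu\in\Mm$.

(i) If $\nu$ is purely atomic, then $\sum_i\nu_i^\theta\geqslant\Theta$, and we take small caps around sufficiently many atoms. Otherwise its nonatomic part has mass $\tau>0$, and can be divided among $N$ disjoint Borel sets of mass $\tau/N$ each. Choose in each a compact subset of $\nu$-measure at least $\tau/(2N)$, and take small neighborhoods $Q_j$ of these subsets. Then $\sum_j\nu(Q_j)^\theta\geqslant N^{1-\theta}(\tau/2)^\theta>\Theta'$ for large $N$.

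(ii) The support of $\nu$ contains at least $N_m$ points. Take small caps around $N_m$ of them.
\end{proof}

\begin{lemma}\label{lem:zonal}
If $\sum_{i=1}^N\nu_i\delta_{x_i}\in\Mm$ and $\varphi\in C([-1,1])$, then $\sum_i\nu_i\varphi(x\cdot x_i)$ has vanishing moments.
\end{lemma}

\begin{proof}
On $\Sp$, the space $\Pm$ is spanned by the spherical harmonics $Y$ of degrees $1,\dots,m$. The Funk--Hecke formula \cite[Section 1.2]{Dai-Xu} says that $\int\varphi(x\cdot y)Y(x)\ud\sigma(x)=\beta Y(y)$, where $\beta$ depends only on $\varphi$ and the degree of $Y$. It remains to use $\sum_i\nu_iY(x_i)=0$.
\end{proof}

\section{Almost sharp trace inequalities of order two for \texorpdfstring{$n\geqslant3$}{n>=3} and of order four for \texorpdfstring{$n\geqslant5$}{n>=5}}\label{sec:power}

In this section $\ell<d$. Since $c(n)=\omega^{\theta-1}/\kappa$ for $\ell=1$ and $\alpha(n)=\omega^{\theta-1}/(2\kappa)$ for $\ell=3$, Theorems \ref{thm:two}(ii) and \ref{thm:four} make the same assertion: for every $\ve>0$,
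\begin{equation}\label{eq:goal}
\|f\|_q^2\leqslant\Big(\frac1{\kappa\Theta}+\ve\Big)I(u)+C_\ve\|f\|_2^2
\end{equation}
whenever $u$ is an admissible extension of $f$ and $|f|^q$ has vanishing moments.

\subsection{Sobolev trace inequalities}

The next lemma says that separated sets have to share the energy. It involves no constraint.

\begin{lemma}\label{lem:local}
For each separated family $Q_1,\dots,Q_N$ and each $\delta>0$, there is $C$ such that
\[
\sum_j\Big(\int_{Q_j}|f|^q\ud\sigma\Big)^{\theta}\leqslant\Big(\frac1\kappa+\delta\Big)D(f)+C\|f\|_2^2\qquad\text{for all }f\in H^{\ell/2}(\Sp).
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H^{\ell/2}$, so we may assume that $f$ is smooth. Put
\[
t_j=\Big(\int_{Q_j}|f|^q\ud\sigma\Big)^{1/q},\qquad T=\sum_jt_j^2,\qquad g_j=t_j^{2-q}|f|^{q-2}f\,\mathbf 1_{Q_j},\qquad g=\sum_jg_j,
\]
with $g_j=0$ if $t_j=0$. Then $\ip fg=T$ and $\|g_j\|_1\leqslant\|g_j\|_{q/(q-1)}=t_j$.

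For $h=G_\lambda g_j$, Theorem \ref{thm:Beckner}(i), \eqref{eq:CS} and H\"older's inequality give
\[
\kappa\|h\|_q^2\leqslant E_\lambda(h)=\ip{g_j}h\leqslant t_j\|h\|_q .
\]
Hence $\|h\|_q\leqslant t_j/\kappa$ and $\ip{g_j}{G_\lambda g_j}\leqslant t_j^2/\kappa$. By Lemma \ref{lem:Green}, the terms $\ip{g_i}{G_\lambda g_j}$ with $i\ne j$ add up to at most $\eta(\lambda)(\sum_jt_j)^2\leqslant N\eta(\lambda)T$. So \eqref{eq:CS} yields
\[
T^2\leqslant E_\lambda(f)\ip g{G_\lambda g}\leqslant E_\lambda(f)\Big(\frac1\kappa+N\eta(\lambda)\Big)T .
\]
Fix $\lambda$ with $N\eta(\lambda)\leqslant\delta/2$. The coefficients of $E_\lambda$ and of $D$ are both asymptotic to $k^\ell$ as $k\to\infty$. Therefore $(\frac1\kappa+\frac\delta2)E_\lambda(f)\leqslant(\frac1\kappa+\delta)D(f)+C\|f\|_2^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:four}]
Choose $0<\Theta'<\Theta$ and $\delta>0$ with $(\frac1\kappa+\delta)/\Theta'\leqslant\frac1{\kappa\Theta}+\ve$. Take the finite list in Lemma \ref{lem:separation}(i), and let $C$ be the largest of the constants that Lemma \ref{lem:local} assigns to its families.

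To prove \eqref{eq:goal}, we may assume $\|f\|_q=1$. Then $\nu=|f|^q\sigma$ belongs to $\Mm$. For a suitable family in the list, Lemmas \ref{lem:local} and \ref{lem:extension} give
\[
\Theta'<\sum_j\nu(Q_j)^\theta\leqslant\Big(\frac1\kappa+\delta\Big)I(u)+C\|f\|_2^2 .
\]
Dividing by $\Theta'$, we obtain \eqref{eq:goal}.

For Theorem \ref{thm:two}(i), let $\ell=1$. By the inequalities of H\"older and Young, $\|f\|_s^2\leqslant\delta\|f\|_q^2+C_\delta\|f\|_2^2$ for every $\delta>0$. It remains to insert the bound $\kappa\|f\|_q^2\leqslant I(u)+\gamma\|f\|_2^2$, which comes from Theorem \ref{thm:Beckner}(i), \eqref{eq:ED} and Lemma \ref{lem:extension}.
\end{proof}

\subsection{Almost sharpness}\label{sec:sharp}

\begin{proof}[Proof of Propositions \ref{prop:two} and \ref{prop:four}]
Let $\sum_{i=1}^N\nu_i\delta_{x_i}\in\Mm$, with distinct points $x_i$. Choose a smooth $\chi\colon[-1,1]\to[0,1]$, equal to $1$ near $1$, such that the functions $\chi_i(x)=\chi(x\cdot x_i)$ have disjoint supports. Set
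\[
B_i=J_{t,x_i}^{1/q},\qquad f_t=\sum_i\nu_i^{1/q}\chi_iB_i\in C^\infty(\Sp).
\]
By Lemma \ref{lem:zonal}, $f_t^q=\sum_i\nu_i\chi_i^qJ_{t,x_i}$ has vanishing moments.

Now let $t\nearrow1$. Outside any neighborhood of $x_i$, the function $B_i=(1-t^2)^\gamma|x-tx_i|^{-2\gamma}$ tends to zero uniformly, with all its derivatives. Hence $\int(\chi_iB_i)^q\ud\sigma\to1$ and $\|f_t\|_q\to1$. Since $P$ is continuous on $C^\infty(\Sp)$, the same observation and \eqref{eq:bubble} give
\[
Pf_t=\kappa\sum_i\nu_i^{1/q}B_i^{q-1}+o(1)=\kappa\sum_i\nu_i^{1/q}(\chi_iB_i)^{q-1}+o(1)
\]
uniformly on $\Sp$. Pairing with $f_t$, we find that $E(f_t)\to\kappa\sum_i\nu_i^\theta$.

The lower order terms disappear in the limit. Indeed, $\|f_t\|_2\to0$, because $f_t$ is bounded in $L^q$ with $q>2$ and tends to zero almost everywhere. If $\ell=3$, then $k(k+n-2)\leqslant\Lambda(k)^{2/3}$, and H\"older's inequality gives $\|\nabla f_t\|_2^2\leqslant E(f_t)^{2/3}\|f_t\|_2^{2/3}\to0$. By \eqref{eq:ED}, $D(f_t)$ has the same limit as $E(f_t)$.

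Apply the assumed inequality to the smooth extension $u_t$ with $I(u_t)=D(f_t)$ from Lemma \ref{lem:extension}, and pass to the limit. This gives $a\sum_i\nu_i^\theta\geqslant c(n)$ for $\ell=1$, and $a\sum_i\nu_i^\theta\geqslant\alpha(n)$ for $\ell=3$. The infimum of $\sum_i\nu_i^\theta$ over finitely supported members of $\Mm$ is $\Theta$, so both propositions follow.
\end{proof}

\section{Sharp trace inequality of order four in dimension four}\label{sec:log}

Now $\ell=d=3$, $\gamma=0$ and $\omega=2\pi^2$. By Lemma \ref{lem:extension} and \eqref{eq:ED}, every admissible extension satisfies
\begin{equation}\label{eq:energy4}
\int_{\mathbb{B}^4}(\Delta u)^2\ud x+2\int_{\Sp^3}|\nabla f|^2\ud\mu\geqslant4\pi^2E(f),
\end{equation}
and for smooth $f$ equality holds for some smooth admissible $u$.

\subsection{Sobolev trace inequality}

The counterpart of Lemma \ref{lem:local} needs no shift. We write $G=G_0$.

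\begin{lemma}\label{lem:local-log}
For each separated family $Q_1,\dots,Q_N$ there is $C$ such that
\[
\sum_j\log\int_{Q_j}e^{3f}\ud\sigma\leqslant\frac34E(f)+C\qquad\text{for all }f\in H^{3/2}(\Sp^3)\text{ with }\bar f=0 .
\]
\end{lemma}

\begin{proof}
Put $Z_j=\int_{Q_j}e^{3f}\ud\sigma$, $g_j=Z_j^{-1}e^{3f}\mathbf 1_{Q_j}$ and $g=\sum_jg_j$. Each $g_j$ is a probability density, and it lies in $L^2$ by Theorem \ref{thm:Beckner}(ii) applied to $2f$. For any $h\in H^{3/2}$ with $\bar h=0$, the same theorem and Jensen's inequality give
\[
\frac34E(h)\geqslant\log\int_{Q_j}e^{3h}\ud\sigma=\log Z_j+\log\int e^{3(h-f)}g_j\ud\sigma\geqslant\log Z_j+3\ip{h-f}{g_j}.
\]
Take $h=2Gg_j$, for which $E(h)=4\ip{g_j}{Gg_j}$. We obtain
\[
\log Z_j\leqslant3\ip f{g_j}-3\ip{g_j}{Gg_j}.
\]
Summing over $j$ and using Lemma \ref{lem:Green}, we arrive at
\[
\sum_j\log Z_j\leqslant3\ip fg-3\ip g{Gg}+3N^2\eta(0).
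\]
Finally, $\ip fg\leqslant\frac14E(f)+\ip g{Gg}$ by \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim4}]
Subtracting a constant from $u$, we may assume $\bar f=0$. Let $Z=\int e^{3f}\ud\sigma$, so that $Z^{-1}e^{3f}\sigma\in\Mm$. For some family in the finite list of Lemma \ref{lem:separation}(ii), all $N_m$ integrals $\int_{Q_j}e^{3f}\ud\sigma$ exceed $cZ$. By Lemma \ref{lem:local-log},
\[
N_m\log(cZ)\leqslant\frac34E(f)+C,
\]
where $C$ is the largest constant occurring for the list. Together with \eqref{eq:energy4}, this is the theorem.
\end{proof}

\subsection{Sharpness}\label{sec:sharp4}

\begin{proof}[Proof of Proposition \ref{prop:dim4}]
Let $\sum_{i=1}^{N}\nu_i\delta_{x_i}\in\Mm$ with $N=N_m$. By minimality, the points are distinct and the weights are positive. For $\frac12\leqslant t<1$, set
\[
r_i=|x-tx_i|,\qquad f_t=\frac13\log\sum_i\nu_ir_i^{-6},\qquad L_t=\log\frac1{1-t}.
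\]
Then $f_t$ is smooth, and $e^{3f_t}$ has vanishing moments by Lemma \ref{lem:zonal}. Since $r_i\geqslant1-t$ and $\frac12|x-x_i|\leqslant r_i\leqslant2$, we have $f_t\leqslant2L_t$ and $\|f_t\|_1=O(1)$. Also $\int e^{3f_t}\ud\sigma=(1-t^2)^{-3}$, so
\begin{equation}\label{eq:mass}
\log\int e^{3(f_t-\bar f_t)}\ud\sigma=3L_t+O(1).
\end{equation}

To bound the energy, we clear denominators:
\[
f_t=-\sum_i\log r_i^2+\frac13\log\sum_i\nu_i\prod_{j\neq i}r_j^6 .
\]
The sum under the last logarithm is a polynomial in $(t,x)$. It is positive on the \emph{closed} set $[\frac12,1]\times\Sp^3$, because at most one $r_j$ vanishes at any point. Hence the last term is bounded in $C^\infty(\Sp^3)$, uniformly in $t$. Moreover, $-\log r_i^2$ differs from $\frac13\log J_{t,x_i}$ by a constant, and $P$ annihilates constants. Thus \eqref{eq:bubble} gives $Pf_t=2\sum_iJ_{t,x_i}+O(1)$ uniformly on $\Sp^3$. As each $J_{t,x_i}$ is a probability density,
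\begin{equation}\label{eq:upper}
E(f_t)=\ip{f_t}{Pf_t}\leqslant2N\max f_t+O(\|f_t\|_1)\leqslant4NL_t+O(1).
\end{equation}

Replacing $a$ by $\max\{a,0\}$ preserves the assumed inequality, so we may take $a\geqslant0$. Apply the inequality to the smooth extension of $f_t$ that gives equality in \eqref{eq:energy4}. By \eqref{eq:mass} and \eqref{eq:upper},
\[
3L_t\leqslant16\pi^2N_m\,a\,L_t+O(1).
\]
Letting $t\nearrow1$, we conclude that $a\geqslant3/(16\pi^2N_m)$.
\end{proof}

\end{document}
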